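\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{pro}[defi]{Proposition}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The sharp range in the hyperbolic limit of kinetic Cucker--Smale models]{The sharp range of singularities in the hyperbolic limit of kinetic Cucker--Smale models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
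We determine for which influence functions $r^{-2\lambda}$ the hyperbolic limit of the kinetic Cucker--Smale model leads to the Euler-type system of Poyato and Soler. They proved this for $\lambda\leq 1/2$. Under their hypotheses it holds if and only if $\lambda<3/2$, in every dimension. For bounded densities and Lipschitz forces we also prove global well-posedness of the limiting system without smallness conditions, and weak--strong uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the derivation from kinetic theory of the Euler-type system
\begin{equation}\label{limit}
\left\{
\begin{array}{ll}
\partial_t\rho+\divop j=0, & x\in\RR^N,\ t\in[0,T),\\
\rho\,\nabla\psi+j=(\phi_0*j)\rho-(\phi_0*\rho)j, & x\in\RR^N,\ t\in[0,T),\\
\rho(0,\cdot)=\rho^0, & x\in\RR^N.
\end{array}
\right.
\end{equation}
Here $\rho$ is the density of a population, $j=\rho u$ is its current, $-\nabla\psi$ is an external force, and $\phi_0(r)=c_\lambda^{-\lambda}r^{-2\lambda}$ is a singular influence function, with $\lambda,c_\lambda>0$. The second equation balances force, friction and alignment, and it gives the velocity $u$ only implicitly. Its right-hand side is a commutator, which acts on a test function $\varphi$ by
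\begin{equation}\label{commutator}
\big\langle(\phi_0*j)\rho-(\phi_0*\rho)j,\varphi\big\rangle=-\frac12\iint_{x\neq y}\phi_0(|x-y|)\,(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))\,d\rho(x)\,d\rho(y).
\end{equation}

Poyato and Soler \cite{PS} obtained \eqref{limit} by letting $\eps\to0$ in the kinetic Cucker--Smale equation with friction and noise
\begin{equation}\label{kinetic}
\eps\,\partial_tf_\eps+\eps\,v\cdot\nabla_xf_\eps-\nabla\psi_\eps\cdot\nabla_vf_\eps=\divop_v\big(vf_\eps+\nabla_vf_\eps+Q_{CS}^{\phi_\eps}(f_\eps,f_\eps)\big),
\end{equation}
where
\[
Q_{CS}^{\phi_\eps}(f,f)=f(t,x,v)\iint\phi_\eps(|x-y|)(v-w)f(t,y,w)\,dy\,dw,\qquad \phi_\eps(r)=\frac1{(\eps^2+c_\lambda r^2)^\lambda}.
\]
The only uniform bounds they impose on the initial data are on the mass and the kinetic energy, so the limit is in general a measure. Their result covers $\lambda\in(0,1/2]$, see \cite[Theorem 3.6 and Corollary 3.13]{PS}. This is the range in which the kernel $\phi_0(|x-y|)(\varphi(x)-\varphi(y))$ is bounded. They study the limiting system for all $\lambda\in(0,N/2)$, but leave its derivation open for $\lambda>1/2$.

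We are not aware of a later extension of this range. Kim, Poyato and Soler \cite{KPS} adapted the method to a coupled system with Lipschitz or weakly singular kernels. Related limits of vanishing inertia are proved for bounded kernels in \cite{CC,FST,HLW}. Singular kernels are treated by relative entropy in \cite{CH,CK}, in scalings that keep the inertia and for a regular solution of the limiting system. For measures, the closest work is that of Fabisiak and Peszek \cite{FP}, see also \cite{CFP}. In a mean-field limit towards the Euler-alignment system in low dimension, they control \eqref{commutator} by the energy dissipation and by
\begin{equation}\label{riesz}
\iint|x-y|^{2-2\lambda}\,d\rho(x)\,d\rho(y).
\end{equation}
This handles $\lambda<1$, and $\lambda=1$ when $\rho$ has no atoms. The same argument would give $\lambda<1$ for \eqref{kinetic}. For $\lambda>1$ the integral \eqref{riesz} may be infinite, and it is not even clear that \eqref{commutator} is defined.

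Our main result gives the exact range. The hypotheses \eqref{H1}--\eqref{H2} are those of \cite{PS}; they are recalled in Section \ref{S-limit}, and the precise statements are Theorems \ref{T-positive} and \ref{T-negative}.

\begin{theo}\label{T-main}
Let $N\geq1$ and $0<T<\infty$, and let $\rho_\eps$ and $j_\eps$ denote the density and current of the solution to \eqref{kinetic}.
\begin{enumerate}
\item Let $0<\lambda<3/2$. For all data satisfying \eqref{H1}--\eqref{H2}, a subsequence of $(\rho_\eps,j_\eps)$ converges weakly to a measure-valued solution of \eqref{limit}, for which \eqref{commutator} converges absolutely.
\item Let $\lambda\geq3/2$. There are data satisfying \eqref{H1}--\eqref{H2}, with a fixed smooth potential, such that no limit point of $(\rho_\eps,j_\eps)$ solves \eqref{limit}.
\end{enumerate}
\end{theo}

In particular, the limit is valid in the whole interval $(0,N/2)$ exactly when $N\leq3$, which includes the physical dimensions. The threshold is independent of $N$ because the worst configurations are one-dimensional. On a segment and for $1/2<\lambda<3/2$, the dissipation is the squared $H^{\lambda-1/2}$ seminorm of $u$. For $\lambda\geq3/2$ it is finite only for constant $u$, by a well-known observation of Bourgain, Brezis and Mironescu, see \cite{Brezis}. In our counterexample, a filament of vanishing mass holds two point flocks apart. Thin fibres have a comparable effect in homogenization \cite{BB}.

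The proof of the first part does not estimate \eqref{riesz}. In the spirit of Tartar's oscillating test functions, we test the balance of current with functions that depend on $\rho_\eps$ and are nearly flat where the mass is concentrated. For these functions the commutator does not concentrate on the diagonal, and the inertial terms still vanish. We then show that their limits span a dense subspace of the energy space of $\rho(t)$, whatever this measure is. This allows us to test the limiting equation with truncations of $u$, which yields the estimate
\[
\iint_{|x-y|\leq r}|u(x)-u(y)|\,d\rho(x)\,d\rho(y)\leq C\|\nabla\psi(t)\|_{L^\infty}\,r^{4\lambda/3}.
\]
The dissipation alone gives only $r^\lambda$. The improved exponent makes \eqref{commutator} converge for smooth $\varphi$ when $\lambda<3/2$.

The same tools identify the limit when $\rho^0$ is bounded. We call $(\rho,u)$ a \emph{strong solution} if $0\leq\rho\in L^\infty(0,T;L^1\cap L^\infty)$ is weakly continuous in time, $u\in L^1(0,T;W^{1,\infty})$, and
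\begin{equation}\label{strong}
\partial_t\rho+\divop(\rho u)=0,\qquad \nabla\psi+u=\phi_0*(\rho u)-(\phi_0*\rho)u,\qquad\rho(0,\cdot)=\rho^0.
\end{equation}
In \cite[Theorem 1.2]{PS} this problem is solved for $\rho^0$ small in a Sobolev norm. For finite mass, neither the smallness nor the derivatives are needed.

\begin{theo}\label{T-strong}
Let $0<\lambda<N/2$, $0\leq\rho^0\in L^1\cap L^\infty(\RR^N)$ and $\nabla\psi\in L^1(0,T;W^{1,\infty})$. Then \eqref{strong} has a unique strong solution. If also $\lambda<3/2$, every weak solution of \eqref{limit} in the sense of Definition \ref{D-weak} coincides with it. For such $\lambda$, $\rho^0$ and $\psi$, the whole family $(\rho_\eps,j_\eps)$ in Theorem \ref{T-main}(1) converges to $(\rho,\rho u)$.
\end{theo}

For $N\geq4$ and $3/2\leq\lambda<N/2$, we do not decide whether hypotheses stronger than \eqref{H1}--\eqref{H2}, such as a uniform $L^\infty$ bound on the initial densities, restore the limit.

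Section \ref{S-static} studies the second equation of \eqref{limit} for a fixed measure. Section \ref{S-limit} contains the hydrodynamic limit and Section \ref{S-counter} the counterexample. Theorem \ref{T-strong} is proved in Section \ref{S-analysis}. Section \ref{S-other} extends Theorem \ref{T-main} to the intermediate scalings of \cite{PS}.

\subsubsection*{Notation}
We write $Dg(x,y)=g(x)-g(y)$. Inside integrals $\phi_\eps$ means $\phi_\eps(|x-y|)$, and the set $\{x=y\}$ is excluded whenever $\phi_0$ appears. We always take $\eps\leq1$. The space of finite Radon measures is $\MM=C_0^*$, and $L^2(0,T;\MM)$ denotes the dual of $L^2(0,T;C_0)$.

\section{The commutator equation for a fixed density}\label{S-static}

Let $\mu\geq0$ be a finite measure on $\RR^N$ with mass $M$. Define
\[
\EE_\mu(g,\xi)=\frac12\iint\phi_0\,Dg\,D\xi\,d\mu\,d\mu,\qquad W_\mu=\{g\in L^2(\mu):\EE_\mu(g,g)<\infty\}.
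\]
By Fatou's lemma, $W_\mu$ is a Hilbert space for the product $\int g\xi\,d\mu+\EE_\mu(g,\xi)$. A bounded sequence in $W_\mu$ that converges in $L^2(\mu)$ therefore converges weakly in $W_\mu$. Each component of the second equation in \eqref{limit} has the form
\begin{equation}\label{var}
\int g\,\xi\,d\mu+\EE_\mu(g,\xi)=\int F\,\xi\,d\mu,
\end{equation}
with $F$ bounded. The question is which test functions $\xi$ to use, since for $\lambda>1$ smooth functions need not belong to $W_\mu$. Unless otherwise stated, the constants in this section depend only on $N$, $\lambda$ and $c_\lambda$.

\subsection{Test functions adapted to a measure}
In this subsection $0<\lambda<3/2$. We can then fix $\alpha\in(0,1)$ such that
\[
\beta:=1+2\alpha-2\lambda>0.
\]
For $\eps\geq0$ let $\kappa_\eps(s)=(\eps^2+s^2)^{-\alpha/2}$, and note that
\begin{equation}\label{kappa}
\int_0^1\kappa_\eps(s-a)\,ds\leq\frac2{1-\alpha},\qquad a\in[0,1].
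\end{equation}
Fix $h\in C_c^\infty((-1,1)^N)$ and $\omega\in C_c^\infty((-3,3)^N)$ with values in $[0,1]$, such that $h=1$ on $[-\frac12,\frac12]^N$ and $\omega=1$ on $[-2,2]^N$. Given a scale $r\in(0,1]$ and $k\in\ZZ^N$, put $h_k(x)=h(x/r-k)$ and $\omega_k(x)=\omega(x/r-k)$. For $m>0$ and $\eps\geq0$ define
\begin{equation}\label{chi}
\chi_k[\mu,m,\eps](x)=\int_0^{h_k(x)}\frac{m}{m+P(s)}\,ds,\qquad P(s)=\int\kappa_\eps(s-h_k(y))\,\omega_k(y)\,d\mu(y).
\end{equation}
Thus we flatten $h_k$ across the level sets near which $\mu$ has much mass.

\begin{lem}\label{L-cutoff}
Let $c_0=\frac{1-\alpha}{3-\alpha}$. The function $\chi=\chi_k[\mu,m,\eps]$ has the following properties.
\begin{enumerate}
\item $0\leq\chi\leq h_k$ and $|D\chi|\leq|Dh_k|$.
\item If $\int\omega_k\,d\mu\leq m$, then $\chi\geq c_0$ on $\{h_k=1\}$.
\item For all $x\in\RR^N$ and $0<\delta\leq r$,
\[
\int_{|x-y|\leq\delta}\phi_\eps\,|D\chi|^2\,d\mu(y)\leq C\,m\,r^{-2\lambda}\Big(\frac{\eps+\delta}r\Big)^\beta.
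\]
\item If $\mu_n\geq0$, $\mu_n\ws\mu$ in $\MM$ and $\eps_n\to0$, then $\chi_k[\mu_n,m,\eps_n]\to\chi_k[\mu,m,0]$ uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) is clear. In (2), \eqref{kappa} gives $\int_0^1P\leq2m/(1-\alpha)$, and Jensen's inequality gives the claim.

For (3), write $\langle s\rangle=(\eps^2+|s|^2)^{1/2}$, $a=h_k(x)$ and $b=h_k(y)$. Only points $y$ with $b\neq a$ contribute. For them $x$ or $y$ lies in the support of $h_k$, so $\omega_k(y)=1$. Since $\langle a-b\rangle\leq Cr^{-1}\langle x-y\rangle$,
\[
\phi_\eps(|x-y|)\leq\frac{C(\eps+\delta)^\beta}{\langle x-y\rangle^{1+2\alpha}}\leq\frac{C(\eps+\delta)^\beta}{r^{2\lambda+\beta}\,\langle a-b\rangle^{1+2\alpha}}.
\]
For $s$ between $a$ and $b$ we have $\langle a-b\rangle^{-2\alpha}\leq\kappa_\eps(s-a)\kappa_\eps(s-b)$. Bounding one factor $|D\chi|$ by $\langle a-b\rangle$ and writing the other as an integral, we obtain
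\[
\frac{|D\chi|^2}{\langle a-b\rangle^{1+2\alpha}}\leq\int_0^1\kappa_\eps(s-a)\,\kappa_\eps(s-h_k(y))\,\frac m{m+P(s)}\,ds.
\]
The integral of the right-hand side against $\omega_k(y)\,d\mu(y)$ is
\[
\int_0^1\kappa_\eps(s-a)\frac{mP(s)}{m+P(s)}\,ds\leq\frac{2m}{1-\alpha},
\]
which proves (3).

For (4), the uniform distance between the two functions is at most $m^{-1}\|P_n-P\|_{L^1(0,1)}$, where $P_n$ corresponds to $(\mu_n,\eps_n)$ and $P$ to $(\mu,0)$. Replace $\eps_n$ and $0$ by a fixed $\eps'>0$. For large $n$ this changes $P_n$ and $P$ in $L^1(0,1)$ by at most $\sup_n\mu_n(\RR^N)\,\|\kappa_0-\kappa_{\eps'}\|_{L^1(-1,1)}$, which tends to zero with $\eps'$. For fixed $\eps'$ the modified functions converge pointwise and boundedly.
\end{proof}

Next we build a partition of unity. Assume $\mu\neq0$ and set
\[
\mu_r(x)=\int e^{-|x-z|/r}\,d\mu(z),\qquad\text{so that}\qquad0<\mu_r(x)\leq e^{|x-y|/r}\mu_r(y).
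\]
Choose \emph{rational} numbers $m_k$ between $e^{3\sqrt N}\mu_r(rk)$ and twice this value. Then $\int\omega_k\,d\mu\leq m_k$. Put
\begin{equation}\label{pi}
\chi_k=\chi_k[\mu,m_k,0],\qquad\sigma=\sum_k\chi_k\geq c_0,\qquad\pi_k^r=\frac{\chi_k}\sigma.
\end{equation}
The set $I(x)=\{k\in\ZZ^N:|x-rk|_\infty<2r\}$ has at most $4^N$ elements. It contains every $k$ such that $\chi_k(y)\neq0$ for some $y$ with $|x-y|\leq r$.

\begin{lem}\label{L-partition}
Let $(a_k)$ be bounded, $\zeta=\sum_ka_k\pi_k^r$ and $\osc(x)=\max_{k,l\in I(x)}|a_k-a_l|$. For all $x\in\RR^N$,
\[
|D\zeta(x,y)|\leq C\osc(x)\frac{|x-y|}r\quad\text{if }|x-y|\leq r,\qquad\int_{|x-y|\leq r}\phi_0|D\zeta|^2\,d\mu(y)\leq Cr^{-2\lambda}\mu_r(x)\osc(x)^2.
\]
In particular, $\zeta$ is bounded and Lipschitz, and $\EE_\mu(\zeta,\zeta)\leq Cr^{-2\lambda}M^2\sup_k|a_k|^2$.
\end{lem}

\begin{proof}
Let $|x-y|\leq r$. Since $\sum_k(a_k-\zeta(y))\chi_k(y)=0$,
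\[
D\zeta(x,y)=\frac1{\sigma(x)}\sum_{k\in I(x)}(a_k-\zeta(y))\,D\chi_k(x,y).
\]
For $k\in I(x)$ we have $|a_k-\zeta(y)|\leq\osc(x)$ and $m_k\leq C\mu_r(x)$. Both estimates follow from Lemma \ref{L-cutoff}. For $|x-y|>r$ use $|\zeta|\leq\sup_k|a_k|$.
\end{proof}

\begin{pro}\label{P-density}
The functions $\pi_k^r$, with $k\in\ZZ^N$ and $1/r\in\mathbb N$, span a dense subspace of $W_\mu$.
\end{pro}

\begin{proof}
Let $V$ be their closed span, which is also weakly closed. By Lemma \ref{L-partition}, the partial sums of $\sum_ka_k\pi_k^r$ are bounded in $W_\mu$ when $(a_k)$ is bounded. They converge in $L^2(\mu)$, so the sum is in $V$. Likewise, every element of $W_\mu$ is the weak limit of its truncations. It thus suffices to show that $V$ contains every bounded $g\in W_\mu$. Define
\[
d\nu_x(z)=\frac{e^{-|x-z|/r}}{\mu_r(x)}\,d\mu(z),\qquad a_k=\int g\,d\nu_{rk},\qquad g_r=\sum_ka_k\pi_k^r\in V.
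\]
We prove that $g_r\to g$ in $L^2(\mu)$ as $r\to0$ and that $\EE_\mu(g_r,g_r)\leq C\EE_\mu(g,g)$.

The $\nu_x$ are probability measures, and $\nu_{rk}\leq C\nu_x$ for $k\in I(x)$. By Jensen's inequality,
\begin{equation}\label{jensen}
|g_r(x)-g(x)|^2\leq C\int|Dg(x,z)|^2\,d\nu_x(z),\qquad|Dg_r(x,y)|^2\leq CH(x,y),\qquad\osc(x)^2\leq CH(x,x),
\end{equation}
where $H(x,y)=\iint|Dg(z,z')|^2\,d\nu_x(z)\,d\nu_y(z')$. Let $\ell(x,z)=1+|x-z|/r$. On a cube $Q$ of side $r$ we have $\mu_r\geq e^{-\sqrt N}\mu(Q)$, hence $\int_Qd\mu/\mu_r\leq e^{\sqrt N}$. Summing over a grid of such cubes gives
\begin{equation}\label{KMT}
\sup_z\int\ell(x,z)^b\,e^{-|x-z|/r}\,\frac{d\mu(x)}{\mu_r(x)}\leq C_b,\qquad b\geq0.
\end{equation}
This is a variant of the bound of Karper, Mellet and Trivisa \cite{KMT} for Motsch--Tadmor averages.

Consider the seminorm $\mathcal N_r(g)=\big(\iint|Dg(x,z)|^2\,d\nu_x(z)\,d\mu(x)\big)^{1/2}$. By \eqref{KMT} with $b=0$ and $b=2$, it is bounded by $C\|g\|_{L^2(\mu)}$, and by $CrM^{1/2}\Lip(g)$ if $g$ is Lipschitz. Lipschitz functions are dense in $L^2(\mu)$, so $\mathcal N_r(g)\to0$ for all $g\in L^2(\mu)$. By \eqref{jensen}, $g_r\to g$ in $L^2(\mu)$.

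For the energy, use Lemma \ref{L-partition} on $\{|x-y|\leq r\}$ and $\phi_0\leq Cr^{-2\lambda}\ell(x,y)^{-2\lambda}$ elsewhere. With \eqref{jensen} this gives
\[
\EE_\mu(g_r,g_r)\leq Cr^{-2\lambda}\iint|Dg(z,z')|^2\,(K_1+K_2)(z,z')\,d\mu(z)\,d\mu(z'),
\]
where
\[
K_1=\int e^{-\frac{|x-z|+|x-z'|}r}\frac{d\mu(x)}{\mu_r(x)},\qquad K_2=\iint\ell(x,y)^{-2\lambda}e^{-\frac{|x-z|+|y-z'|}r}\frac{d\mu(x)}{\mu_r(x)}\frac{d\mu(y)}{\mu_r(y)}.
\]
We have $\ell(z,z')\leq\ell(x,z)\ell(x,y)\ell(y,z')$, so \eqref{KMT} with $b=2\lambda$ gives $K_2\leq C\ell(z,z')^{-2\lambda}$. The same bound holds for $K_1$: take $y=x$ and note that $\ell(x,z')^{2\lambda}e^{-|x-z'|/r}\leq C$. Finally, $r^{-2\lambda}\ell(z,z')^{-2\lambda}\leq C\phi_0(|z-z'|)$.
\end{proof}

\subsection{Commutator estimates}

\begin{pro}\label{P-flux}
Let $\lambda>0$ and let $F$ be a bounded Borel function. There is a unique $g\in W_\mu$ satisfying \eqref{var} for all $\xi\in W_\mu$. It obeys $|g|\leq\|F\|_\infty$ $\mu$-a.e.\ and
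\begin{equation}\label{increment}
\iint_{|x-y|\leq r}|Dg|\,d\mu\,d\mu\leq CM^{4/3}\|F\|_\infty\,r^{4\lambda/3},\qquad r>0.
\end{equation}
If $\lambda<3/2$, then also
\begin{equation}\label{flux}
\iint\min\{|x-y|,1\}\,\phi_0\,|Dg|\,d\mu\,d\mu\leq C(M^{4/3}+M^2)\|F\|_\infty.
\end{equation}
\end{pro}

\begin{proof}
Existence and uniqueness follow from the Riesz representation theorem. Normalize $\|F\|_\infty=1$. If $\xi$ is a nondecreasing Lipschitz function of $g$, then $\xi\in W_\mu$ and $Dg\,D\xi\geq0$. The choice $\xi=(g-1)_+$ gives $g\leq1$, and in the same way $g\geq-1$. The choice $\xi=g$ gives $\EE_\mu(g,g)\leq M$. For $l\in\RR$ take $\xi=\min\{n(g-l)_+,1\}$ and let $n\to\infty$. By Fatou's lemma,
\begin{equation}\label{level}
\iint_{g(x)>l\geq g(y)}\phi_0\,|Dg|\,d\mu\,d\mu\leq2M.
\end{equation}

Let $B$ be a cube of side $4r$ with $\mu(B)>0$, and let $l$ be a median of $g$ on $B$ with respect to $\mu$. Since $\phi_0\geq cr^{-2\lambda}$ on $B\times B$, \eqref{level} implies
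\[
\frac{\mu(B)}2\int_B(g-l)_+\,d\mu\leq\iint_{x,y\in B,\ g(x)>l\geq g(y)}|Dg|\,d\mu\,d\mu\leq CMr^{2\lambda}.
\]
The same argument applies to $-g$. Hence $S_B:=\iint_{B\times B}|Dg|\,d\mu\,d\mu$ satisfies
\[
S_B\leq2\mu(B)\int_B|g-l|\,d\mu\leq CMr^{2\lambda}.
\]
By the Cauchy--Schwarz inequality we also have $S_B\leq Cr^\lambda\mu(B)E_B^{1/2}$, where $E_B=\iint_{B\times B}\phi_0|Dg|^2\,d\mu\,d\mu$. Combining the two bounds with exponents $1/3$ and $2/3$,
\[
S_B\leq CM^{1/3}r^{4\lambda/3}\mu(B)^{2/3}E_B^{1/3}.
\]
The cubes $rk+[-2r,2r]^N$, $k\in\ZZ^N$, have bounded overlap, and any two points at distance at most $r$ lie in one of them. Summing over these cubes with H\"older's inequality gives \eqref{increment}.

By \eqref{increment}, the shell $\{r/2<|x-y|\leq r\}$ contributes at most $CM^{4/3}r^{1-2\lambda/3}$ to \eqref{flux}. This is summable over dyadic $r\leq1$ when $\lambda<3/2$. The region $|x-y|>1$ contributes at most $CM^2$.
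\end{proof}

\begin{theo}\label{T-equiv}
Let $0<\lambda<3/2$, $\mu\neq0$, $g\in W_\mu$, and let $F$ be a bounded Borel function. The following are equivalent.
\begin{enumerate}
\item Equation \eqref{var} holds for $\xi=\pi_k^r$, for all $k\in\ZZ^N$ and $1/r\in\mathbb N$.
\item Equation \eqref{var} holds for all $\xi\in W_\mu$.
\item The left-hand side of \eqref{flux} is finite, and \eqref{var} holds for all $\xi\in C_c^\infty(\RR^N)$.
\end{enumerate}
\end{theo}

\begin{proof}
Proposition \ref{P-density} shows that (1) implies (2). Assume (2), so that \eqref{flux} holds. Given $\xi\in C_c^\infty$, let $\xi_r=\sum_k\xi(rk)\pi_k^r\in W_\mu$. Then $|\xi_r-\xi|\leq C_\xi r$. Together with Lemma \ref{L-partition}, this gives $|D\xi_r|\leq C_\xi\min\{|x-y|,1\}$ uniformly in $r$. Dominated convergence yields (3). Finally, assume (3). The function $\pi_k^r$ is Lipschitz with compact support. We test with its mollifications and obtain (1), again by dominated convergence.
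\end{proof}

\section{The hydrodynamic limit for \texorpdfstring{$\lambda<3/2$}{lambda<3/2}}\label{S-limit}

\subsection{Moment equations and a priori bounds}
Let
\[
\rho_\eps=\int f_\eps\,dv,\qquad j_\eps=\int vf_\eps\,dv,\qquad\mathcal S_\eps=\int v\otimes v\,f_\eps\,dv,\qquad J_\eps(t,x,y)=j_\eps(t,x)\rho_\eps(t,y)-\rho_\eps(t,x)j_\eps(t,y).
\]
The hypotheses of \cite{PS} on the initial data $f_\eps^0$ and on the forces are
\begin{equation}\tag{$H_1$}\label{H1}
0\leq f_\eps^0\in C_c^\infty(\RR^{2N}),\qquad\|f_\eps^0\|_{L^1}\leq M_0,\qquad\||v|^2f_\eps^0\|_{L^1}\leq E_0,\qquad\rho_\eps(0)\ws\rho^0\ \text{ in }\MM,
\end{equation}
\begin{equation}\tag{$H_2$}\label{H2}
\left\{
\begin{array}{l}
\psi_\eps,\psi\in L^2(0,T;W^{1,\infty}),\qquad\nabla\psi_\eps(t),\nabla\psi(t)\in C_0\ \text{ for a.e. }t,\\[2pt]
\|\nabla\psi_\eps\|_{L^2(0,T;L^\infty)}\leq F_0,\qquad\nabla\psi_\eps\to\nabla\psi\ \text{ in }L^1(0,T;C_0),
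\end{array}
\right.
\end{equation}
with $M_0,E_0,F_0$ independent of $\eps$. For $\eps>0$ the kernel is smooth and bounded for every $\lambda>0$. As in \cite[Section 3.1]{PS}, $f_\eps$ denotes the unique global solution of \eqref{kinetic} with datum $f_\eps^0$. It conserves mass and satisfies the moment equations \cite[Sections 3.1 and 3.2]{PS}
\begin{gather}
\partial_t\rho_\eps+\divop j_\eps=0,\label{mass}\\
\eps\,\partial_tj_\eps+\eps\divop\mathcal S_\eps+\rho_\eps\nabla\psi_\eps+j_\eps+\int\phi_\eps J_\eps\,dy=0,\label{current}\\
\eps\frac d{dt}\iint|v|^2f_\eps+2\iint|v|^2f_\eps+\mathcal D_\eps=2N\int\rho_\eps-2\int j_\eps\cdot\nabla\psi_\eps,\nonumber
\end{gather}
where $\mathcal D_\eps=\int_{\RR^{4N}}\phi_\eps|v-w|^2f_\eps(t,x,v)f_\eps(t,y,w)$ is the dissipation due to alignment. The last term is at most $\iint|v|^2f_\eps+M_0\|\nabla\psi_\eps\|_{L^\infty}^2$. Hence, for $t\leq T$,
\begin{equation}\label{energy}
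\eps\iint|v|^2f_\eps(t)+\int_0^t\Big(\iint|v|^2f_\eps+\mathcal D_\eps\Big)ds\leq C_*:=E_0+(2NT+F_0^2)M_0.
\end{equation}
Thus $j_\eps$ is bounded in $L^2(0,T;L^1)$ and $\mathcal S_\eps$ in $L^1(0,T;L^1)$. Since $J_\eps=\iint(v-w)f_\eps(t,x,v)f_\eps(t,y,w)\,dv\,dw$, the Cauchy--Schwarz inequality gives, for every Borel function $\Phi(t,x,y)$,
\begin{equation}\label{CS}
\Big(\int_0^T\!\!\iint\phi_\eps\,|\Phi|\,d|J_\eps|\,dt\Big)^2\leq C_*\int_0^T\!\!\iint\phi_\eps\,|\Phi|^2\,d\rho_\eps\,d\rho_\eps\,dt.
\end{equation}

\subsection{Passing to the limit}
We use the distributional formulation of \cite{PS}, together with two integrability conditions.

\begin{defi}\label{D-weak}
A weak solution of \eqref{limit} consists of a weakly-$*$ continuous curve $\rho$ of finite nonnegative measures on $[0,T]$ with $\rho(0)=\rho^0$, and a current $j=\rho u$, such that
\begin{gather}
\int_0^T\Big(\int|u|^2\,d\rho+\iint\phi_0|Du|^2\,d\rho\,d\rho\Big)dt<\infty,\label{finite}\\
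\int_0^T\!\!\iint\min\{|x-y|,1\}\,\phi_0\,|Du|\,d\rho\,d\rho\,dt<\infty,\label{absolute}
\end{gather}
and both equations in \eqref{limit} hold in distributions, with the commutator given by \eqref{commutator}.
\end{defi}

\begin{theo}\label{T-positive}
Let $0<\lambda<3/2$ and assume \eqref{H1}--\eqref{H2}. Every sequence $\eps\to0$ has a subsequence along which
\begin{equation}\label{conv}
\rho_\eps\to\rho\ \text{ in }C([0,T];\MM\text{--weak}\,*),\qquad j_\eps\ws j\ \text{ in }L^2(0,T;\MM)^N.
\end{equation}
Every such limit is a weak solution of \eqref{limit}. Moreover, for a.e.\ $t$ the velocity $u(t)$ is uniquely determined by $\rho(t)$ and $\nabla\psi(t)$, it satisfies $|u(t)|\leq\|\nabla\psi(t)\|_{L^\infty}$ $\rho(t)$-a.e., and
\[
\int|u|^2\,d\rho+\frac12\iint\phi_0|Du|^2\,d\rho\,d\rho=-\int u\cdot\nabla\psi\,d\rho.
\]
\end{theo}

We divide the proof into three steps. The first is valid for all $\lambda>0$ and mostly follows \cite[Theorem 3.8 and Corollary 3.9]{PS}.

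\subsubsection*{First step: Compactness}

\begin{pro}\label{P-compact}
Let $\lambda>0$ and assume \eqref{H1}--\eqref{H2}. Every sequence $\eps\to0$ has a subsequence satisfying \eqref{conv}. Any such limit solves the continuity equation with $\rho(0)=\rho^0$, and $j=\rho u$ with $u$ satisfying \eqref{finite}. In addition,
\[
J_\eps\ws J_0:=Du\ \rho\otimes\rho\quad\text{in }L^2(0,T;\MM(\RR^{2N}))^N.
\]
\end{pro}

\begin{proof}
By \eqref{mass} and \eqref{energy}, the functions $t\mapsto\int\varphi\,d\rho_\eps(t)$ are bounded in $H^1(0,T)$ for each $\varphi\in C_c^1$. The Ascoli--Arzel\`a and Banach--Alaoglu theorems give \eqref{conv}, and the continuity equation and initial condition pass to the limit. For $\Phi\in C_c((0,T)\times\RR^N)^N$ we have
\[
\Big|\int_0^T\!\!\int\Phi\cdot j_\eps\Big|^2\leq C_*\int_0^T\!\!\int|\Phi|^2\rho_\eps.
\]
This inequality passes to the limit, so $j=\rho u$ with $u\in L^2(d\rho\,dt)$.

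The sequence $J_\eps$ is bounded in $L^2(0,T;\MM)$, so it suffices to test it with products $\tau(t)a(x)b(y)$, where $\tau\in L^2$ and $a,b\in C_0$. For these the convergence follows from \eqref{conv}, because $\int a\,d\rho_\eps$ and $\int b\,d\rho_\eps$ converge uniformly in time. We can now let $\eps\to0$ in \eqref{CS} for continuous vector fields $\Phi$ with compact support away from the diagonal:
\[
\Big|\int_0^T\!\!\iint\phi_0\,\Phi\cdot Du\,d\rho\,d\rho\,dt\Big|^2\leq C_*\int_0^T\!\!\iint\phi_0|\Phi|^2\,d\rho\,d\rho\,dt.
\]
By duality, $\int_0^T\!\iint\phi_0|Du|^2\,d\rho\,d\rho\,dt\leq C_*$.
\end{proof}

From now on $\rho_\eps$ stands for $\rho$ when $\eps=0$. By the last bound, \eqref{CS} also holds for $\eps=0$.

\subsubsection*{Second step: Non-concentration}
Let $\lambda<3/2$. Fix $r$ with $1/r\in\mathbb N$, an index $k\in\ZZ^N$, and positive rational numbers $m_l$ for $|l-k|_\infty\leq1$. For $\eps\geq0$ define
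\[
\chi_{l,\eps}(t)=\chi_l[\rho_\eps(t),m_l,\eps],\qquad\xi_\eps=\frac{\chi_{k,\eps}}{\max\big\{c_0,\ \sum_{|l-k|_\infty\leq1}\chi_{l,\eps}\big\}}.
\]
In this step and the next, constants may depend on the data and on these parameters, but not on $\eps$ or $\delta$.

\begin{lem}\label{L-test}
The functions $\xi_\eps$ take values in $[0,1]$ and vanish where $h_k$ does. Moreover:
\begin{enumerate}
\item $|\nabla\xi_\eps|\leq C$, and $\xi_\eps(t)\to\xi_0(t)$ uniformly in $x$ for every $t\in[0,T]$.
\item For $\eps>0$, $\xi_\eps$ is Lipschitz in $(t,x)$ and $|\partial_t\xi_\eps|\leq C\eps^{-\alpha}\|j_\eps(t)\|_{L^1}$.
\item For $\eps\geq0$ and $0<\delta\leq r$,
\[
\int_0^T\!\!\iint_{|x-y|\notin[\delta,1/\delta]}\phi_\eps\,|D\xi_\eps|\,d|J_\eps|\,dt\leq C\big((\eps+\delta)^{\beta/2}+\delta^\lambda\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence is clear. Since $\xi_\eps$ is a fixed Lipschitz function of the $\chi_{l,\eps}\in[0,1]$, it suffices to prove (1)--(3) for each $\chi_{l,\eps}$. Item (1) follows from Lemma \ref{L-cutoff}(1) and (4). For (2), let $P(t,s)$ be the function in \eqref{chi} associated with $\rho_\eps(t)$ and the index $l$. By \eqref{mass},
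\[
\partial_tP(t,s)=\int\big(\kappa_\eps(s-h_l)\nabla\omega_l-\kappa_\eps'(s-h_l)\,\omega_l\nabla h_l\big)\cdot j_\eps\,dy.
\]
Using \eqref{kappa} and $\|\kappa_\eps'\|_{L^1(\RR)}=2\eps^{-\alpha}$, we find
\[
|\partial_t\chi_{l,\eps}|\leq\frac1{m_l}\int_0^1|\partial_tP|\,ds\leq C\eps^{-\alpha}\|j_\eps(t)\|_{L^1}.
\]
For fixed $\eps$ this is bounded in time by \eqref{energy}. For (3), apply \eqref{CS}. Then use Lemma \ref{L-cutoff}(3) where $|x-y|<\delta$, and $\phi_\eps\leq C\delta^{2\lambda}$ where $|x-y|>1/\delta$.
\end{proof}

\subsubsection*{Third step: Convergence}

\begin{proof}[Proof of Theorem \ref{T-positive}]
Let $\tau\in C_c^\infty(0,T)$. For $\eps>0$ the function $\tau\xi_\eps$ is Lipschitz with compact support, so by mollification it is admissible in \eqref{current}:
\begin{equation}\label{tested}
\int_0^T\tau\Big(\int\xi_\eps(j_\eps+\rho_\eps\nabla\psi_\eps)\,dx+\frac12\iint\phi_\eps\,D\xi_\eps\,J_\eps\,dx\,dy\Big)dt=\eps\int_0^T\!\!\int\big(\partial_t(\tau\xi_\eps)j_\eps+\tau\,\mathcal S_\eps\nabla\xi_\eps\big)\,dx\,dt.
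\end{equation}
By Lemma \ref{L-test} and \eqref{energy}, the right-hand side is bounded by
\[
C\eps+C\eps^{1-\alpha}\|j_\eps\|_{L^2(0,T;L^1)}^2,
\]
which tends to zero because $\alpha<1$. By dominated convergence and \eqref{H2}, $\xi_\eps\to\xi_0$ in $L^2(0,T;C_0)$ and $\xi_\eps\nabla\psi_\eps\to\xi_0\nabla\psi$ in $L^1(0,T;C_0)$. Hence the first integral on the left passes to the limit.

For the commutator, take $\theta_\delta\in C_c((0,\infty))$ with values in $[0,1]$ and equal to $1$ on $[\delta,1/\delta]$. Then
\[
\theta_\delta(|x-y|)\,\phi_\eps\,D\xi_\eps\to\theta_\delta(|x-y|)\,\phi_0\,D\xi_0\quad\text{in }L^2(0,T;C_0(\RR^{2N})),
\]
so this part converges by Proposition \ref{P-compact}. Lemma \ref{L-test}(3) bounds the remainder, both for $\eps>0$ and for $\eps=0$. Let $\eps\to0$ and then $\delta\to0$. Since $\tau$ is arbitrary, for a.e.\ $t$ we obtain
\begin{equation}\label{limit-tested}
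\int(u_i+\partial_i\psi)\,\xi_0\,d\rho(t)+\EE_{\rho(t)}(u_i(t),\xi_0(t))=0,\qquad i=1,\dots,N.
\end{equation}

There are countably many choices of $r$, $k$ and $(m_l)$. Outside one null set of times, \eqref{limit-tested} therefore holds for all of them, $\nabla\psi(t)$ is bounded, and $u_i(t)\in W_{\rho(t)}$ by \eqref{finite}. Fix such a time and let $\mu=\rho(t)$, which we may assume nonzero. For the numbers $m_l$ used in \eqref{pi} we have $\xi_0(t)=\pi_k^r$. Indeed, where $h_k\neq0$ the sum in the definition of $\xi_0$ equals $\sigma\geq c_0$.

Thus $g=u_i(t)$ satisfies condition (1) of Theorem \ref{T-equiv} with $F=-\partial_i\psi(t)$, and so it satisfies (2) and (3). Integrating \eqref{flux} in time gives \eqref{absolute}, and integrating (3) gives the second equation of \eqref{limit}. The uniqueness of $u(t)$ and its bound follow from Proposition \ref{P-flux}, applied to $e\cdot u$ for a countable dense set of unit vectors $e$. The last identity is (2) with $\xi=u_i$.
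\end{proof}

\section{Failure of the limit for \texorpdfstring{$\lambda\geq3/2$}{lambda>=3/2}}\label{S-counter}

\begin{theo}\label{T-negative}
Let $N\geq1$, $\lambda\geq3/2$, $T>0$ and $\psi_\eps(x)=\psi(x)=-e^{-|x|^2}$. There are data $f_\eps^0$ satisfying \eqref{H1} with $\rho^0=\delta_{e_1}+\delta_{-e_1}$ such that every limit point in the sense of \eqref{conv} has the form
\[
\rho(t)=\delta_{Z(t)}+\delta_{-Z(t)},\qquad j(t)=\dot Z(t)\,(\delta_{Z(t)}-\delta_{-Z(t)}),\qquad|Z(t)|\geq1\ \text{ on }[0,T].
\]
None of these limit points solves the second equation of \eqref{limit}.
\end{theo}

For two atoms the commutator is a finite sum, so the failure does not depend on how a singular integral is interpreted.

\subsection{Trajectories with finite dissipation}
We use the superposition principle \cite[Theorem 8.2.1]{AGS}. Let $\rho$ be a narrowly continuous curve of nonnegative measures of constant mass, solving $\partial_t\rho+\divop(\rho u)=0$ with $u\in L^2(d\rho\,dt)$. Then there is a finite measure $\eta$ on $C([0,T];\RR^N)$, concentrated on absolutely continuous solutions of $\dot\gamma=u(t,\gamma)$, whose image under $\gamma\mapsto\gamma(t)$ is $\rho(t)$ for every $t$. This applies to weak solutions and to the limits in Proposition \ref{P-compact}. Indeed, testing the continuity equation with $h(x/L)$ and letting $L\to\infty$ shows that their mass is constant, and then weak-$*$ continuity implies narrow continuity.

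For two curves put $z=\gamma-\gamma'$ and $E(\gamma,\gamma')=\int_{\{z\neq0\}}|z|^{-2\lambda}|\dot z|^2\,dt$. By \eqref{finite}, $E\in L^1(\eta\otimes\eta)$. The first part of the next lemma is the absence of collisions for singular weights, compare \cite{CCMP}.

\begin{lem}\label{L-pairs}
Let $\lambda>1$ and $E=E(\gamma,\gamma')<\infty$. Then $z$ vanishes either identically or nowhere, and
\[
\min\{|z(t)-z(0)|,|z(0)|\}^2\leq T\,(2|z(0)|)^{2\lambda}E,\qquad t\in[0,T].
\]
\end{lem}

\begin{proof}
On a component of $\{z\neq0\}$ the variation of $|z|^{1-\lambda}$ is at most $(\lambda-1)\sqrt{TE}$. So $|z|$ is bounded below there, and the component is all of $[0,T]$. For the inequality, let $t_*\leq t$ be the first time at which $|z(t_*)-z(0)|$ equals the minimum on the left. On $[0,t_*]$ we have $|z|\leq2|z(0)|$, hence $\int_0^{t_*}|\dot z|\leq(2|z(0)|)^\lambda\sqrt{TE}$.
\end{proof}

Let $R(x_1,x_2,\dots,x_N)=(x_1,-x_2,\dots,-x_N)$, which is the identity if $N=1$, and let $\mathcal G=\{\pm\mathrm{Id},\pm R\}$. All data below are invariant under $(x,v)\mapsto(Sx,Sv)$ for $S\in\mathcal G$. So is \eqref{kinetic} for our radial potential, and by uniqueness so is $f_\eps$. For every limit point, $\rho(t)$ is then $\mathcal G$-invariant and $u(t,Sx)=Su(t,x)$ almost everywhere. Averaging over $\mathcal G$, we may take $\eta$ to be $\mathcal G$-invariant.

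Our initial measures will have unit atoms at $\pm e_1$. By Lemma \ref{L-pairs}, almost every two curves starting at $e_1$ coincide. So the atom at $e_1$ follows a single curve $Z$, and by symmetry the other follows $-Z$.

\subsection{A filament cannot be compressed}
For $m\in(0,1]$ let $\rho^{0,m}$ be the sum of $\delta_{e_1}+\delta_{-e_1}$ and $m$ times the length measure on the segment $[-e_1,e_1]$. Fix a radial mollifier $\vartheta\in C_c^\infty(\RR^N)$, put $\vartheta_\eps=\eps^{-N}\vartheta(\cdot/\eps)$, and define
\[
f_\eps^{0,m}(x,v)=(\rho^{0,m}*\vartheta_\eps)(x)\,\vartheta(v).
\]
These data satisfy \eqref{H1} with constants independent of $m$. Let $\rho_\eps^m$ and $j_\eps^m$ be the moments of the corresponding solutions.

\begin{lem}\label{L-rod}
Let $\lambda\geq3/2$ and fix $m$. For every limit point of $(\rho_\eps^m,j_\eps^m)$ we have $|Z(t)|\geq1$ on $[0,T]$. In particular, $\rho(t)(\{|x|<1\})\leq2m$.
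\end{lem}

\begin{proof}
Fix $t$. Write $\gamma(0)=ae_1$ and $Y=\gamma(t)-\gamma(0)$, and define $a'$ and $Y'$ likewise for $\gamma'$. Since $2\lambda\geq3$ and $|a-a'|\leq2$, Lemma \ref{L-pairs} shows that for $\eta$-a.e.\ $\gamma$
\begin{equation}\label{rigid}
\int_{\{a'\neq a\}}\frac{\min\{|Y-Y'|,|a-a'|\}^2}{|a-a'|^3}\,d\eta(\gamma')<\infty.
\end{equation}
By the invariance of $\eta$, the same holds with $RY'$ in place of $Y'$. As $|Y-Y'|+|Y-RY'|\geq|Y-RY|$, we deduce
\[
m\int_{-1}^1\frac{\min\{\frac12|Y-RY|,|a-a'|\}^2}{|a-a'|^3}\,da'<\infty.
\]
This forces $Y=RY$. Applying this at rational times, we see that almost every curve stays on the axis $\RR e_1$.

By Lemma \ref{L-pairs}, almost every two curves keep their order on the axis. Since $\pm Z$ are atoms of $\eta$, almost every curve stays between them. Hence the support of the image of $\eta$ under $\gamma\mapsto(a,\gamma_1(t))$ is a compact monotone subset of $[-1,1]\times[-Z_1(t),Z_1(t)]$, and it projects onto $[-1,1]$. All but countably many vertical sections of such a set are single points. So there is a nondecreasing function $X:(-1,1)\to[-Z_1(t),Z_1(t)]$ with $Y=(X(a)-a)e_1$ for almost every curve with $|a|<1$.

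If the derivative of $X$ at $a$ exists and differs from $1$, the integral in \eqref{rigid} diverges like $\int da'/|a-a'|$. Therefore $dX/da=1$ almost everywhere. As $X$ is nondecreasing, $2Z_1(t)\geq\int_{-1}^1(dX/da)\,da=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-negative}]
By Lemma \ref{L-rod} and Proposition \ref{P-compact}, there is a strictly decreasing sequence $\eps_n\to0$ such that
\[
\sup_{t\in[0,T]}\int(1-|x|)_+\,\rho_\eps^{1/n}(t,x)\,dx\leq\frac3n\qquad\text{for all }\eps\leq\eps_n.
\]
Put $f_\eps^0=f_\eps^{0,1/n}$ for $\eps_{n+1}<\eps\leq\eps_n$, and $f_\eps^0=f_\eps^{0,1}$ for $\eps>\eps_1$. These data are symmetric and satisfy \eqref{H1} with $\rho^0=\delta_{e_1}+\delta_{-e_1}$. Since atoms do not split, every limit point consists of two unit atoms moving along absolutely continuous curves $\pm Z$, with $Z(0)=e_1$. By construction it gives no mass to the open unit ball, so $|Z(t)|\geq1$.

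For such a pair the second equation of \eqref{limit} reads
\[
\big(1+2\phi_0(2|Z|)\big)\dot Z=-\nabla\psi(Z)=-2e^{-|Z|^2}Z\qquad\text{for a.e. }t.
\]
This would make $|Z|$ strictly decreasing, which contradicts $|Z(t)|\geq1=|Z(0)|$.
\end{proof}

\section{Analysis of the limiting system}\label{S-analysis}

In this section we assume the hypotheses of Theorem \ref{T-strong}. Put $F=-\nabla\psi$, $\Lambda(t)=\|F(t)\|_{L^\infty}+\Lip F(t)$ and $M=\|\rho^0\|_{L^1}$. We may assume $M>0$.

\subsection{Global existence for large data}
Let $\eps\geq0$, and let $\mu$ be a measure for which $A=1+\phi_\eps*\mu$ is bounded. For a bounded Borel field $G$, the map $u\mapsto(\phi_\eps*(\mu u)+G)/A$ is a contraction for the supremum norm, and it preserves the ball of radius $\|G\|_\infty$. Hence the equation
\begin{equation}\label{pointwise}
u(x)+\int\phi_\eps\,Du\,d\mu(y)=G(x),\qquad x\in\RR^N,
\end{equation}
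has a unique bounded Borel solution $U_\eps[\mu,G]$, and $\|U_\eps[\mu,G]\|_\infty\leq\|G\|_\infty$.

The proof below rests on a transport equation for $A$. The computation behind it is the one that gives the conserved quantity $\partial_xu+\phi*\rho$ of the one-dimensional Euler-alignment system \cite{CCTT}, which was used for weakly singular kernels in \cite{Tan}. Without inertia it closes in every dimension.

\begin{pro}\label{P-existence}
Problem \eqref{strong} has a strong solution with $\|u(t)\|_{W^{1,\infty}}\leq C\Lambda(t)$.
\end{pro}

\begin{proof}
\emph{Approximate solutions.} Let $\eps>0$ and $F_\eps=F*\vartheta_\eps$. If $\mu$ has mass $M$, the fixed point formula shows that $u=U_\eps[\mu,F_\eps(t)]$ satisfies $\|u\|_{C^2}\leq C_\eps\Lambda(t)$. If $u'$ corresponds to another such measure $\mu'$, then $u-u'=U_\eps[\mu,G]$ with $G=\int\phi_\eps Du'\,d(\mu'-\mu)(y)$. For push-forwards $\mu=X_\#\rho^0$ and $\mu'=X'_\#\rho^0$ this gives $\|u-u'\|_\infty\leq C_\eps\Lambda(t)\|X-X'\|_\infty$. Picard iteration therefore solves
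\[
\partial_tX^\eps_t=u_\eps(t,X^\eps_t),\quad X_0^\eps=\mathrm{Id},\qquad u_\eps(t)=U_\eps[\varrho_\eps(t),F_\eps(t)],\qquad\varrho_\eps(t)=(X_t^\eps)_\#\rho^0
\]
on $[0,T]$. The Jacobian $\mathcal J$ of $X_t^\eps$ satisfies $\varrho_\eps(t,X_t^\eps)\mathcal J=\rho^0$, and $\varrho_\eps$ is bounded for each $\eps$.

\emph{Uniform bounds.} Let $A=1+\phi_\eps*\varrho_\eps$. The continuity equation and \eqref{pointwise} give
\[
\partial_tA=-\divop\big(\phi_\eps*(\varrho_\eps u_\eps)\big)=-\divop(Au_\eps)+\divop F_\eps.
\]
Since $A\geq1$, along the flow we have
\[
\frac d{dt}(A\mathcal J)=(\divop F_\eps)\,\mathcal J\geq-N\Lambda\,A\mathcal J.
\]
Thus $A\mathcal J\geq e^{-N\|\Lambda\|_{L^1}}$, and so $\varrho_\eps\leq\|\rho^0\|_{L^\infty}e^{N\|\Lambda\|_{L^1}}A$. Splitting the convolution at the radius $(M/\|\varrho_\eps\|_{L^\infty})^{1/N}$ gives
\[
A\leq1+CM^{1-2\lambda/N}\|\varrho_\eps\|_{L^\infty}^{2\lambda/N}.
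\]
Because $2\lambda<N$, these two bounds imply $\varrho_\eps\leq K$ with $K$ independent of $\eps$ and $t$.

Next, differentiation of \eqref{pointwise} gives $A\nabla u_\eps=\nabla F_\eps-\int Du_\eps\otimes\nabla_x\phi_\eps\;\varrho_\eps(y)\,dy$. We use $|\phi_\eps'(s)|\leq2\lambda\phi_0(s)/s$ and split the integral at $|x-y|=\delta$:
\[
\|\nabla u_\eps\|_{L^\infty}\leq\Lambda+CK\delta^{N-2\lambda}\|\nabla u_\eps\|_{L^\infty}+CM\delta^{-2\lambda-1}\Lambda.
\]
For small $\delta$ this yields $\|u_\eps(t)\|_{W^{1,\infty}}\leq C\Lambda(t)$ uniformly in $\eps$.

\emph{Limit.} The flows are equicontinuous, so a subsequence converges locally uniformly. Then $\varrho_\eps(t)\to\rho(t)$ narrowly for all $t$, where $\rho$ is narrowly continuous and $\rho\leq K$. For a.e.\ $t$ the fields $u_\eps(t)$ are precompact for locally uniform convergence. The region $|x-y|<\delta$ contributes at most $C\Lambda(t)\delta^{N-2\lambda}$ to \eqref{pointwise}, uniformly in $\eps$. Hence every limit point solves \eqref{pointwise} with $\eps=0$, $\mu=\rho(t)$ and $G=F(t)$. By uniqueness, $u_\eps(t)\to u(t):=U_0[\rho(t),F(t)]$ along the subsequence already chosen. The continuity equation passes to the limit by dominated convergence.
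\end{proof}

\subsection{Stability of the velocity and weak--strong uniqueness}
Fix an even integer $q$ so large that $n:=Nq/(N+q)>2\lambda$.

\begin{lem}\label{L-stability}
Let $0\leq\rho\leq K$ be a density of mass $M$. Let $g$ be a function with $\|g\|_\infty+\Lip g\leq L$, and put $F=g+\int\phi_0\,Dg\,\rho(y)\,dy$. Let $\mu$ be a measure of mass $M$, and let $\tilde g\in W_\mu$ be given by Proposition \ref{P-flux} for this $F$. Assume that $\lambda<3/2$, or that $\mu$ has a density bounded by $K$. If a measure $\Pi\geq0$ with marginals $\mu$ and $\rho$ satisfies $\int|y-z|^q\,d\Pi(y,z)\leq r^q$ for some $r\in(0,1]$, then
\[
\|\tilde g-g\|_{L^q(\mu)}\leq CLr,
\]
where $C$ depends only on $N,\lambda,c_\lambda,q,K$ and $M$.
\end{lem}

\begin{proof}
\emph{The measure $\mu$ at scales above $r$.} Let $r\leq s\leq1$ and $s'=s^{q/(N+q)}\geq s$. By Chebyshev's inequality,
\[
\mu(B_s(x))\leq\rho(B_{2s'}(x))+(r/s')^q\leq Cs^n.
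\]
Let $\phi^r(s)=\phi_0(\max\{s,r\})$. Since $n>2\lambda$, a dyadic sum gives
\begin{equation}\label{schur}
\phi^r*\mu+\phi^r*\rho\leq C,\qquad\mu_r\leq Cr^{2\lambda}\,\phi^r*\mu\leq Cr^{2\lambda}.
\end{equation}
If $\lambda<3/2$, put $\zeta=\sum_kg(rk)\pi_k^r$, with the partition adapted to $\mu$. Otherwise put $\zeta=g$. By Lemma \ref{L-partition} and \eqref{schur} in the first case, and directly in the second, $\zeta$ is a bounded element of $W_\mu$ and
\begin{equation}\label{zeta}
|\zeta-g|\leq CLr,\qquad\Gamma(x):=\int_{|x-y|\leq r}\phi_0|D\zeta|^2\,d\mu(y)\leq CL^2r^2.
\end{equation}

\emph{The long-range error.} Let $G=F-\zeta-\int\phi^rD\zeta\,d\mu(y)$. Then
\[
G=(g-\zeta)+\int(\phi_0-\phi^r)Dg\,d\rho(y)+\int\phi^rD(g-\zeta)\,d\mu(y)+\int\phi^rDg\,d(\rho-\mu)(y).
\]
The first three terms are bounded by $CLr$. For $0\leq a\leq b$ we have $a(\phi^r(a)-\phi^r(b))\leq2\lambda\phi^r(a)(b-a)$. Applying this to the smaller and the larger of $|x-y|$ and $|x-z|$, we get
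\[
\big|\phi^r(|x-y|)Dg(x,y)-\phi^r(|x-z|)Dg(x,z)\big|\leq CL\,\mathcal K(x,y,z)\,|y-z|,
\]
where $\mathcal K=\phi^r(|x-y|)+\phi^r(|x-z|)$. So the fourth term is at most $CL\int\mathcal K\,|y-z|\,d\Pi$. By \eqref{schur}, both $\int\mathcal K\,d\Pi(y,z)$ and $\int\mathcal K\,d\mu(x)$ are bounded. Schur's test now gives $\|G\|_{L^q(\mu)}\leq CLr$.

\emph{The $L^q$ estimate.} The function $w=\tilde g-\zeta$ is a bounded element of $W_\mu$, hence so is $\xi=w^{q-1}$. Equation \eqref{var} for $\tilde g$ becomes
\[
\int w^q\,d\mu+\EE_\mu(w,\xi)=\int G\,\xi\,d\mu-\frac12\iint(\phi_0-\phi^r)\,D\zeta\,D\xi\,d\mu\,d\mu.
\]
We have $D\xi=S\,Dw$ with $0\leq S\leq(q-1)(w(x)^{q-2}+w(y)^{q-2})$. In particular, replacing $\phi_0$ by $\phi_0-\phi^r$ can only decrease $\EE_\mu(w,\xi)$. Using $-(Dw+D\zeta)Dw\leq|D\zeta|^2/4$, we obtain
\[
\int w^q\,d\mu\leq\int G\,w^{q-1}\,d\mu+\frac{q-1}4\int w^{q-2}\,\Gamma\,d\mu\leq CLr\|w\|_{L^q(\mu)}^{q-1}+CL^2r^2\|w\|_{L^q(\mu)}^{q-2}.
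\]
Therefore $\|w\|_{L^q(\mu)}\leq CLr$, and \eqref{zeta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-strong}]
Let $(\rho,u)$ be the solution from Proposition \ref{P-existence} and $X_t$ the flow of $u$. Let $(\tilde\rho,\tilde u)$ be another strong solution, or a weak solution if $\lambda<3/2$.

For a.e.\ $t$, each component $\tilde u_i(t)$ is the function given by Proposition \ref{P-flux} for $\mu=\tilde\rho(t)$ and $F_i(t)$. For a weak solution this follows from Theorem \ref{T-equiv}, after testing the equation with a countable dense family of smooth functions. For a strong solution $\phi_0*\tilde\rho$ is bounded, so $W_\mu=L^2(\mu)$, and it suffices to multiply the equation by $\xi\tilde\rho$ and symmetrize. In both cases $|\tilde u|\leq\Lambda$ almost everywhere with respect to $d\tilde\rho\,dt$.

Represent $\tilde\rho$ by a measure $\eta$ on integral curves of $\tilde u$. For a weak solution we use the superposition principle. For a strong solution we use the flow, since a solution of the continuity equation with a field in $L^1(0,T;W^{1,\infty})$ is the push-forward of its initial datum \cite[Section 8.1]{AGS}. Define
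\[
d(t)=\Big(\int|\gamma(t)-X_t(\gamma(0))|^q\,d\eta(\gamma)\Big)^{1/q}.
\]
This function is finite and continuous, because both velocities are bounded by $\Lambda$, and $d(0)=0$. The image of $\eta$ under $\gamma\mapsto(\gamma(t),X_t(\gamma(0)))$ has marginals $\tilde\rho(t)$ and $\rho(t)$. As long as $d\leq1$, we can apply Lemma \ref{L-stability} with $r=d(t)$, or with arbitrarily small $r$ if $d(t)=0$. By Minkowski's inequality,
\[
d(t)\leq\int_0^t\Big(\|\tilde u(s)-u(s)\|_{L^q(\tilde\rho(s))}+\Lip(u(s))\,d(s)\Big)ds\leq C\int_0^t\Lambda(s)\,d(s)\,ds.
\]
Gronwall's lemma gives $d\equiv0$, so $\tilde\rho=\rho$ and $\tilde\rho\tilde u=\rho u$. For a strong solution, moreover, $\tilde u=U_0[\rho,F]=u$ on all of $\RR^N$. The convergence of the whole family follows from Theorem \ref{T-positive}, since there is only one possible limit point.
\end{proof}

\section{Other hydrodynamic limits}\label{S-other}

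Poyato and Soler also consider, for $\gamma\in[0,1]$, the intermediate scaling
\begin{equation}\label{intermediate}
\eps^{1+\gamma}\partial_tf_\eps+\eps\,v\cdot\nabla_xf_\eps-\eps^\gamma\nabla\psi_\eps\cdot\nabla_vf_\eps=\divop_v\big(vf_\eps+\eps^{2\gamma}\nabla_vf_\eps+Q_{CS}^{\phi_\eps}(f_\eps,f_\eps)\big),
\end{equation}
and they derive \eqref{limit} from it for $\lambda\leq1/2$ \cite[Section 5.1]{PS}. The sharp range is the same as before.

\begin{cor}
For every $\gamma\in[0,1]$, Theorems \ref{T-positive} and \ref{T-negative} hold for \eqref{intermediate}, with $j_\eps/\eps^\gamma$ in place of $j_\eps$.
\end{cor}

\begin{proof}
The function $\tilde f_\eps(t,x,v)=\eps^{\gamma N}f_\eps(t,x,\eps^\gamma v)$ has density $\rho_\eps$ and current $j_\eps/\eps^\gamma$. It solves \eqref{kinetic} with $\eps^{1+\gamma}$ instead of $\eps$ in the first two terms. Since $\eps^{1+\gamma}\||v|^2\tilde f_\eps(0)\|_{L^1}\leq E_0$, estimate \eqref{energy} holds with the same change in its first term. The right-hand side of \eqref{tested} only gains a factor $\eps^\gamma$. The rest of Sections \ref{S-limit} and \ref{S-counter} is unchanged.
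\end{proof}

\end{document}
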